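\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\mm}{\mathfrak{m}}

\title{Positive tropicalization and transverse intersections\\ at points of arbitrary multiplicity}
\author{Claude}
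\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rose and Telek proved real analogues of the Fundamental Theorem and the Transverse Intersection Theorem of tropical geometry at points of multiplicity one. We prove versions of both for arbitrary semialgebraic sets, with no assumption on multiplicities. For a closed set, the positive tropicalization is a subcomplex of the Gr\"obner complex of the conormal variety. Wherever such subcomplexes meet transversally, positive initial degenerations commute with intersection. An example shows that the ordinary Gr\"obner complex cannot serve this purpose. We also determine the local topology of a transverse intersection, give an exact formula for the number of its points, and prove a lifting criterion for non-transverse intersections.
\end{abstract}

\section{Introduction}

Steady states of reaction networks, like many other objects in applied algebraic geometry, are positive solutions of polynomial equations. Over a real closed valued field, a set $X$ of such solutions has a polyhedral shadow, its \emph{positive tropicalization} $\Trop^+(X)$ \cite{Ale,AGS,JSY}. One would like to compute this shadow and read off the solutions from it.

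Over an algebraically closed field, two results make this possible. The Fundamental Theorem \cite[Theorem 3.2.3]{MS} decides membership in a tropical variety by an initial ideal. The Transverse Intersection Theorem \cite{BJSST,OP} says that transverse intersection points of tropical varieties lift. Rose and Telek proved real analogues of both \cite[Theorems 3.8 and 4.11]{RT}, extending a lifting lemma of Vinzant \cite{Vin}. They deduced that, for generic $h$ and small $t>0$, the vertically parametrized system $N\diag(t^h)x^A=0$ has at least
\begin{equation}\label{eq:RT}
\#\big((\Trop^+(\ker N)-h)\cap\rowspan(A)\big)
\end{equation}
positive roots. This is related to patchworking of complete intersections \cite{Stu}, and was extended to systems with conservation laws in \cite{FHH}. Both real analogues require irreducible varieties and \emph{simple} points, that is, points in the relative interior of a maximal cell of multiplicity one.

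The simplicity assumption cannot just be deleted. In Example~\ref{ex:main}, two curves have the same initial ideals for all weights, and their positive tropicalizations cross that of a line transversally. One curve meets the line and the other does not.

We show that the missing information is carried by the conormal variety. To a closed semialgebraic set $X$ we attach the Gr\"obner complex of its conormal ideal, which we call the \emph{conormal complex}. Although $\Trop^+(X)$ need not be a subcomplex of the usual Gr\"obner complex \cite{Ale}, it is a subcomplex of this one (Theorem~\ref{thm:subcomplex}). Our main result, Theorem~\ref{thm:main}, implies that
\begin{equation}\label{eq:main}
\ini^+_w(X_1\cap\dots\cap X_m)=\ini^+_w(X_1)\cap\dots\cap\ini^+_w(X_m)\neq\emptyset
\end{equation}
whenever these subcomplexes meet transversally at $w$. Here $\ini_w^+(X)$ is the set of leading coefficients of the points of $X$ with valuation $w$. The sets may be singular or reducible, and the cells may have any dimension and multiplicity. The hypothesis of Theorem~\ref{thm:main} is local and needs no refinement at simple points, so the theorem contains the real lifting statement of \cite[Theorem 4.11]{RT}.

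At a transverse point, the intersection is moreover locally a product (Theorem~\ref{thm:product}), and real multiplicities multiply (Theorem~\ref{thm:count}). This gives an exact count for any two closed sets of complementary dimension, of which \eqref{eq:RT} is a special case. Transversality cannot be weakened to properness, as it can over algebraically closed fields \cite{OP}. For non-transverse intersections we obtain a sufficient condition only (Theorem~\ref{thm:degree}).

For the Fundamental Theorem, the price of dropping simplicity is a re-embedding. After adding finitely many explicit coordinates, the equivalences of \cite[Theorem 3.8]{RT} hold at every weight (Theorem~\ref{thm:fund}). The number of added coordinates is large, and we make no claim of efficiency.

Several ideas come from elsewhere. Proposition~\ref{prop:conormal} is a valuative form of the principle that limits of conormal varieties are Lagrangian \cite{LT}. The proof of Theorem~\ref{thm:main} adapts the extremal principle of variational analysis \cite{Mor,DIL}. Section~\ref{sec:fund} combines Thom's lemma with elimination in the style of \cite{Pas}; its conclusion is akin to the existence of sch\"on open subsets \cite{LQ}.

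Section~\ref{sec:back} fixes the setting, and Section~\ref{sec:fund} treats the Fundamental Theorem. Section~\ref{sec:trans} introduces the conormal complex and proves the intersection theorems. Section~\ref{sec:count} applies them to counting positive solutions.

\paragraph{Notation.}
Products and quotients of vectors are coordinatewise, $u\cdot\xi$ is the scalar product, and $|\cdot|$ is the Euclidean norm. For a scalar $z$ we write $z^u=(z^{u_1},\dots,z^{u_n})$. The linear space parallel to a polyhedron $\sigma$ is $\Lambda_\sigma$.

\section{Background}\label{sec:back}

\subsection{Semialgebraic sets over valued fields}

Let $\RR$ be a real closed field with a valuation $\nu$ that is compatible with the order. We assume that the value group is $\R$. This can be arranged by a field extension, which does not change positive tropicalizations \cite[Theorem 6.9]{JSY}. The Hardy field used in \cite{RT} is an example. We fix a homomorphic section $w\mapsto t^w\in\RR_{>0}$ of $\nu$.

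Let $\CC=\RR(\sqrt{-1})$. We denote the residue fields by $\widetilde\RR$ and $\widetilde\CC$, and the residue map by $\res$. Elements of $\mm=\{a\in\CC\mid\nu(a)>0\}$ are \emph{infinitesimal}, and elements of valuation zero are \emph{units}. Nonzero rational numbers are units. The residue of a linear subspace is the space of residues of its vectors of nonnegative valuation; it has the same dimension.

Put $G=\RR_{>0}^n$. ``Closed'' means closed in $G$. For a semialgebraic set $X\subseteq G$ we define
\[
\Trop^+(X)=\nu(X),\qquad \ini_w^+(X)=\{\res(t^{-w}x)\mid x\in X,\ \nu(x)=w\}.
\]
The set $\nu(X)$ is closed. Indeed, if $0\notin\nu(X)$, then the infimum of $\sum_i(x_i+x_i^{-1})$ on $X$ has negative valuation, being within a factor $2$ of a value. So $\nu(X)$ misses a neighbourhood of $0$. By the same reasoning, a semialgebraic function with only infinitesimal values is bounded by an infinitesimal.

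We use standard facts from \cite{BCR}: the transfer principle, semialgebraic choice, piecewise smoothness and monotonicity, the mean value theorem, and the existence of minima on closed bounded sets.

\subsection{Initial ideals and transversality}

Let $J\subseteq\CC[x_1^\pm,\dots,x_n^\pm,\xi_1,\dots,\xi_k]$ be an ideal, where $k=0$ is allowed. Let $\ini_w(J)$ be its initial ideal for the weight $w$ on $x$ and the weight $0$ on $\xi$. We need two facts.
\begin{itemize}
\item[(F1)] The set $V(\ini_w(J))$ consists of the residues of $(t^{-w}x,\xi)$ for $(x,\xi)\in V(J)$ with $\nu(x)=w$ and $\nu(\xi)\ge0$. This is \cite[Proposition 3.2.11]{MS}, after translating $\xi$ into the torus.
\item[(F2)] The Gr\"obner complex of the homogenization of $J$, restricted to these weights, is a finite rational polyhedral complex with support $\R^n$. On the relative interior of a cell $\sigma$, the ideal $\ini_w(J)$ is constant and homogeneous for every $u\in\Lambda_\sigma$ \cite[Corollary 2.4.10, Theorem 2.5.3]{MS}.
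\end{itemize}

Rational subspaces $\Lambda_1,\dots,\Lambda_m\subseteq\R^n$ are \emph{transverse} if the sum of the $\Lambda_i^\perp$ is direct. For $m=2$ this means $\Lambda_1+\Lambda_2=\R^n$. We use the same symbol for a rational subspace over any field of characteristic zero. Polyhedral complexes \emph{meet transversally at $w$} if each has a cell $\sigma_i$ with $w\in\relint(\sigma_i)$ and the $\Lambda_{\sigma_i}$ are transverse.

\section{A real Fundamental Theorem}\label{sec:fund}

The polynomials $(x-1)^2-t$ and $(x-1)^2+t$ have the same initial forms, but only the first has positive roots. They are distinguished by the derivative $2(x-1)$, whose leading coefficient at a root is real only in the first case. We now show that finitely many auxiliary polynomials always suffice.

For $a,b\in\CC$, write $a\sim b$ if $b\in(1+\mm)a$. We call $a$ \emph{weakly real} if it is equivalent to its conjugate.

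\begin{lemma}\label{lem:thom}
Let $P\in\CC[y]$ and $z,\delta\in\CC$. If $P^{(j)}(z)\sim P^{(j)}(z+\delta)$ for all $j\ge0$, then $P(z)\sim P(z+\delta/2)$.
\end{lemma}

\begin{proof}
By Taylor's formula it suffices to show that $P^{(j)}(z)\delta^j\in\mm P(z)$ for $j\ge1$. We use induction on the degree. The claim for $P'$ gives $P^{(j)}(z)\delta^j\in\mm P'(z)\delta$ for $j\ge2$. Hence $P'(z)\delta\sim P(z+\delta)-P(z)\in\mm P(z)$.
\end{proof}

\begin{proposition}\label{prop:real}
Every finite set $\mathcal F\subseteq\RR[x_1,\dots,x_n]$ lies in a finite set $\mathcal G\subseteq\RR[x_1,\dots,x_n]$ with the following property. If $x\in\CC^n$ and $g(x)$ is weakly real for all $g\in\mathcal G$, then some $\hat x\in\RR^n$ satisfies $g(\hat x)\sim g(x)$ for all $g\in\mathcal G$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\mathcal H$ be the closure of $\mathcal F$ under $\partial/\partial x_n$, and write $g=\sum_jc_{g,j}x_n^j$ for $g\in\mathcal H$. For each choice of degrees $d(g)$ with $c_{g,d(g)}\ne0$, let $y_\alpha$ run through the formal roots of the truncations $\sum_{j\le d(g)}c_{g,j}x_n^j$ of the nonzero $g\in\mathcal H$. Consider
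\begin{equation}\label{eq:chow}
\prod_\pi\Big(1+\sum_{\alpha,\beta}U_{\alpha\beta}\,(y_{\pi\alpha}-y_{\pi\beta})\Big),
\end{equation}
where $\pi$ permutes the roots of each $g$ among themselves. By symmetry, its coefficients in the variables $U$ become polynomials in the $c_{g,j}$ after multiplication by powers of the $c_{g,d(g)}$. Let $\mathcal F'\subseteq\RR[x_1,\dots,x_{n-1}]$ consist of all these polynomials and all $c_{g,j}$. Induction gives $\mathcal G'\supseteq\mathcal F'$, and we put $\mathcal G=\mathcal H\cup\mathcal G'$.

Let $x=(x',y)$ be as in the statement, and let $\hat x'\in\RR^{n-1}$ be given by induction. For $g\in\mathcal H$, the polynomials $g(x',\cdot)$ and $g(\hat x',\cdot)$ have equivalent coefficients, and hence the same degree. Denote their roots by $y_\alpha$ and $\hat y_\alpha$; constant polynomials contribute no roots, and we allow $d(g)=0$ for them. The two specializations of \eqref{eq:chow} have equivalent coefficients, so they have the same initial forms.

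Give $U_{\alpha\beta}$ the weight $-\nu(y_\alpha-y_\beta)$ if $y_\alpha\ne y_\beta$, and a sufficiently negative weight otherwise. By unique factorization, the initial form of the factor $\pi=\mathrm{id}$ of the first product is also the initial form of a factor of the second. After relabelling the roots of each $g(\hat x',\cdot)$, we therefore have
\[
y_\alpha-y_\beta\sim\hat y_\alpha-\hat y_\beta\qquad\text{for all }\alpha,\beta.
\]

Choose $\alpha$ with $\nu(y-y_\alpha)$ maximal and put $z=\hat y_\alpha+y-y_\alpha$. If there are no roots, put $z=0$. Since $\nu(y_\alpha-y_\beta)\ge\nu(y-y_\beta)$, we get $z-\hat y_\beta\sim y-y_\beta$ for all $\beta$. Thus $g(\hat x',z)\sim g(x)$ for all $g\in\mathcal H$. As $g(x)$ is weakly real, the same holds for the conjugate of $z$. By Lemma~\ref{lem:thom} it holds for the real part of $z$, which we take as the last coordinate of $\hat x$.
\end{proof}

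Let $X\subseteq G$ be defined by sign conditions on a finite set $\mathcal F$ containing $x_1,\dots,x_n$, and let $\mathcal G$ be as above. For each sign vector $s\in\{-1,0,1\}^{\mathcal G}$ satisfying these conditions, consider the Laurent ideal
\[
I_s=\langle g\mid s_g=0\rangle+\langle y_g-s_gg\mid s_g\neq0\rangle,
\]
with a new variable $y_g$ for each $s_g\ne0$. Let $X_s$ be its set of positive zeros. Then $X$ is the disjoint union of the projections of the $X_s$, so $\Trop^+(X)$ is the union of the projections of the $\Trop^+(X_s)$.

\begin{theorem}\label{thm:fund}
For every $s$ and every weight $v$, the set $\ini_v^+(X_s)$ equals the set of positive zeros of $\ini_v(I_s)$. In particular, (i) and (ii) below are equivalent. If $\widetilde\RR=\R$, they are also equivalent to (iii).
\begin{itemize}
\item[(i)] $v\in\Trop^+(X_s)$.
\item[(ii)] $\ini_v(I_s)$ has a positive zero.
\item[(iii)] $\ini_v(I_s)$ contains no nonzero polynomial with nonnegative coefficients.
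\end{itemize}
\end{theorem}

\begin{proof}
Every point of $\ini_v^+(X_s)$ is a positive zero of $\ini_v(I_s)$. Conversely, by (F1) a positive zero comes from a point of $V(I_s)$ at which all $g\in\mathcal G$ are weakly real. Proposition~\ref{prop:real} replaces it by a real point with equivalent coordinates, and this point lies in $X_s$.

Clearly (ii) implies (iii). By \cite{ET}, a Laurent ideal over $\R$ that contains no nonzero polynomial with nonnegative coefficients has an initial ideal with a positive zero. So (iii) gives a vector $u$ such that $\ini_u(\ini_v(I_s))=\ini_{v+\epsilon u}(I_s)$ has a positive zero for all small $\epsilon>0$. Since $\Trop^+(X_s)$ is closed, (i) follows.
\end{proof}

\section{Transverse intersections}\label{sec:trans}

\subsection{The conormal complex}

Let $X\subseteq G$ be closed and semialgebraic. A vector $\xi\in\RR^n$ is a \emph{normal} of $X$ at $x\in X$ if, for every $\epsilon\in\RR_{>0}$,
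\[
\xi\cdot(x'/x-\mathbf 1)\ge-\epsilon\,|x'/x-\mathbf 1|\qquad\text{for all $x'\in X$ near $x$.}
\]
This is a semialgebraic condition. If a semialgebraic $C^1$ function $E$ has a local minimum on $X$ at $x$, then $x\nabla E(x)$ is a normal. Every normal at $x$ annihilates the logarithmic tangent space $x^{-1}T_xS$ of any semialgebraic $C^1$ manifold $S\subseteq X$ through $x$.

\begin{definition}
Let $\Lambda\subseteq\R^n$ be a rational subspace. We say that $X$ is \emph{parallel to $\Lambda$ at $w$} if $\res(\xi)\in\Lambda^\perp$ for every normal $\xi$ with $\nu(\xi)\ge0$ at every point of $X$ of valuation $w$.
\end{definition}

This notion is compatible with multiplication by elements of $G$ and with monomial coordinate changes with rational exponents. We give two ways of verifying it.

Choose a filtration $V_d\supseteq V_{d-1}\supseteq\dots\supseteq V_{-1}=\emptyset$ of the Zariski closure $V_d\subseteq(\CC^*)^n$ of $X$ by closed subvarieties defined over $\RR$. We require that $S_k=V_k\setminus V_{k-1}$ be empty or smooth of pure dimension $k$, and that $X\cap S_k$ be open in $S_k(\RR)$. If $X$ is the positive part of a variety, let $V_{k-1}$ consist of the singular locus of $V_k$ and its components of dimension less than $k$. In general, add the zeros of the defining polynomials of $X$ on those components of $V_k$ where they do not vanish identically. Put
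\[
\Con(X)=\bigcup_k\big\{(x,\xi)\in S_k\times\CC^n\mid \xi\text{ annihilates }x^{-1}T_xS_k\big\}.
\]
This set contains $(x,\xi)$ whenever $\xi$ is a normal of $X$ at $x$. Let $J$ be its vanishing ideal. The complex attached to $J$ by (F2) is the \emph{conormal complex} of $X$ for the chosen filtration. It is obtained from the filtration by Gr\"obner basis computations alone.

\begin{proposition}\label{prop:conormal}
Let $\sigma$ be a cell of the conormal complex and let $w\in\relint(\sigma)$. If $(x,\xi)\in\Con(X)$ satisfies $\nu(x)=w$ and $\nu(\xi)\ge0$, then $\res(\xi)\in\Lambda_\sigma^\perp$. In particular, $X$ is parallel to $\Lambda_\sigma$ at $w$.
\end{proposition}

\begin{proof}
Let $u\in\Lambda_\sigma\cap\Z^n$. By (F2), $V(\ini_w(J))$ is invariant under multiplying the first factor by $z^u$. The constructible set $\Con(X)$ is dense in $V(J)$ in the Euclidean topology. So (F1) shows that, for every $z\in[1,2]\subseteq\RR$, there are infinitesimal vectors $\delta(z),\gamma(z)\in\CC^n$ with
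\[
\big(z^u\,x\,(\mathbf 1+\delta(z)),\ \xi+\gamma(z)\big)\in\Con(X).
\]
The infimum of the possible values of $|(\delta,\gamma)|$ is a semialgebraic function of $z$, and is therefore bounded by one infinitesimal. Hence we may choose $\delta$ and $\gamma$ to be semialgebraic.

Split $[1,2]$ into finitely many points and open intervals such that, on each interval, $\delta$ is $C^1$, the first component stays in one stratum $S_k$, and the real and imaginary parts of all derivatives $\delta_i'$ are monotone. The length of one of these intervals is a unit. Let $z$ be its midpoint. Each of the monotone functions takes a value at $z$ between two difference quotients, formed on either side of $z$ over a quarter of the interval. These quotients are infinitesimal, and hence so is $\delta'(z)$.

The velocity of the first component is tangent to $S_k$, so
\[
\sum_i\big(\xi_i+\gamma_i(z)\big)\Big(\frac{u_i}{z}+\frac{\delta_i'(z)}{1+\delta_i(z)}\Big)=0.
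\]
Taking residues gives $u\cdot\res(\xi)=0$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Let $X$ be the set of positive zeros of an ideal $I\subseteq\RR[x_1^\pm,\dots,x_n^\pm]$. Suppose that $\ini_w(I)$ is homogeneous for all $u\in\Lambda$ and defines a scheme that is smooth at its positive points. Then $V(I)$ is smooth at every $x\in X$ of valuation $w$, and the residue of $x^{-1}T_xV(I)$ contains $\Lambda$. In particular, $X$ is parallel to $\Lambda$ at $w$.
\end{proposition}

\begin{proof}
We may assume $w=0$. The closure of $V(I)$ over the valuation ring is flat and finitely presented, and its special fibre is defined by $\ini_0(I)$ \cite[Lemma 3.6]{RT}. It is therefore smooth along the section given by $x$. So every tangent vector of the special fibre at $\res(x)$ lifts to $T_xV(I)$. By homogeneity, $u\res(x)$ is such a vector for every $u\in\Lambda\cap\Z^n$.
\end{proof}

At a simple point of a cell $\sigma$, the initial ideal defines a reduced translate of a subtorus. Thus Proposition~\ref{prop:smooth} applies there with $\Lambda=\Lambda_\sigma$. At points of multiplicity two, the conormal variety is already needed.

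\begin{example}\label{ex:main}
Let $X_\pm$ be the positive parts of the irreducible curves defined by
\[
f_\pm=(x-1)^2-t\,(y^2\pm4y+3).
\]
The term $4ty$ occurs in no initial form, so $f_+$ and $f_-$ have the same initial forms for all weights. On the open ray $\{w_1=0,\ w_2>-\frac12\}$ the initial form is $(x-1)^2$. This ray lies in both positive tropicalizations. The tropicalization of $Y=\{y=2\}$ crosses it transversally at the origin. However, $X_+\cap Y$ consists of the two points with $(x-1)^2=15t$, while $X_-\cap Y$ is given by $(x-1)^2=-t$ and is empty.

The normals are the multiples of $\big(2x(x-1),\,-ty(2y\pm4)\big)$. Comparing valuations shows that $X_+$ is parallel to the ray at all its points. The same holds for $X_-$ except at the origin, where it fails because $(0,1)$ is a normal at the point $(1,1)$. So the conormal complex of $X_-$ has a vertex at the origin.
\end{example}

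\subsection{Lifting intersections}

We first show that a set can be followed in any direction to which it is parallel.

\begin{lemma}\label{lem:move}
Let $X\subseteq G$ be closed and semialgebraic, $p\in X$, $u\in\Z^n$ and $z\in\RR_{>0}$. Suppose that $X$ is parallel to $\R u$ at every point of the segment from $\nu(p)$ to $\nu(z^up)$. Then $X$ contains a point $q$ with $q\sim z^up$ coordinatewise.
\end{lemma}

\begin{proof}
After a change of coordinates we may assume $u=(1,0,\dots,0)$, $p=\mathbf 1$ and $z>1$. Put $B=[\frac12,z]\times[\frac12,2]^{n-1}$. For nonzero normals at points of $X\cap B$, the ratio $|\xi_1|/|\xi|$ is infinitesimal. So it is bounded by $\eta^2$ for some infinitesimal $\eta>0$. Choose an integer $M$ so large that $\rho=z^{1/M}$ satisfies $\eta\rho\in\mm$.

Suppose that $a\in X$ has $a_1=\rho^k$ with $0\le k<M$, and $a_i\sim1$ for $i\ge2$. It suffices to find such a point for $k+1$. Let $q$ minimize
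\[
E(x)=-\eta\,\frac{x_1}{a_1}+\Big(\eta^4+\sum_{i\ge2}(x_i-a_i)^2\Big)^{1/2}
\]
on $\{x\in X\cap B\mid x_1\le\rho a_1\}$. From $E(q)\le E(a)=-\eta+\eta^2$ we get $q_1\ge a_1$, and $|q_i-a_i|\le\eta\rho$ for $i\ge2$. If $q_1<\rho a_1$, then $q$ is a local minimum of $E$ on $X$. The normal $\xi=q\nabla E(q)$ then has $|\xi_1|\ge\eta$ and $|\xi|\le3$, which contradicts the choice of $\eta$. Hence $q_1=\rho^{k+1}$.
\end{proof}

\begin{theorem}\label{thm:subcomplex}
Let $X\subseteq G$ be closed and semialgebraic. The set $\ini_w^+(X)$ is constant on the relative interior of each cell of the conormal complex. In particular, $\Trop^+(X)$ is the support of a subcomplex.
\end{theorem}

\begin{proof}
Any two points of $\relint(\sigma)$ are joined inside $\relint(\sigma)$ by finitely many segments with integer directions. Apply Proposition~\ref{prop:conormal}, and Lemma~\ref{lem:move} with $z$ a power of $t$, to each segment. The last claim follows because $\Trop^+(X)$ is closed.
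\end{proof}

We now prove the main result.

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_m\subseteq G$ be closed semialgebraic sets and let $w\in\bigcap_i\Trop^+(X_i)$. Suppose that $X_i$ is parallel to $\Lambda_i$ at $w$, where $\Lambda_1,\dots,\Lambda_m$ are transverse. Then
\[
\ini^+_w(X_1\cap\dots\cap X_m)=\ini^+_w(X_1)\cap\dots\cap\ini^+_w(X_m)\neq\emptyset.
\]
In particular, $w\in\Trop^+(X_1\cap\dots\cap X_m)$. The hypothesis holds whenever the subcomplexes from Theorem~\ref{thm:subcomplex} meet transversally at $w$.
\end{theorem}

\begin{proof}
We may assume $w=0$. Let $H_i\subseteq\widetilde\RR^n_{>0}$ be the group generated by the $z^u$ with $z\in\widetilde\RR_{>0}$ and $u\in\Lambda_i\cap\Z^n$. Lemma~\ref{lem:move}, applied to units $z$, shows that $\ini^+_0(X_i)$ is a nonempty union of cosets of $H_i$. By transversality, the map $\Q^n\to\bigoplus_i\Q^n/\Lambda_i$ is surjective. It remains so after tensoring with the $\Q$-vector space $\widetilde\RR_{>0}$. Hence any cosets of $H_1,\dots,H_m$ have a common point, and $\bigcap_i\ini_0^+(X_i)\ne\emptyset$.

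It remains to lift an arbitrary point of this intersection. Write it as $\res(a)$ with $a\in G$. Let $D$ be the distance to the diagonal in $(\RR^n)^m$, and minimize
\[
E(x^1,\dots,x^m)=D(x^1,\dots,x^m)+\sum_i|x^i-a|^2
\]
over all $x^i\in X_i$ with $|x^i-a|\le\frac12\min_ka_k$. Each $X_i$ has a point infinitesimally close to $a$, so the minimum is infinitesimal. At a minimizer, all $x^i-a$ are therefore infinitesimal, and the minimizer is a local minimum on $X_1\times\dots\times X_m$.

Suppose that $D>0$ there. Then $D$ is smooth nearby, and its gradient $(b^1,\dots,b^m)$ has norm one and satisfies $\sum_ib^i=0$. The vector
\[
\xi^i=x^i\big(b^i+2(x^i-a)\big)
\]
is a normal of $X_i$ at $x^i$. So $\res(\xi^i)=\res(a)\res(b^i)$ lies in $\Lambda_i^\perp$. These residues sum to zero and do not all vanish, which contradicts transversality. Thus $x^1=\dots=x^m$ is a common point with residue $\res(a)$.

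The last claim is Proposition~\ref{prop:conormal}.
\end{proof}

At simple points, Theorem~\ref{thm:main} and Proposition~\ref{prop:smooth} give the real lifting statement of \cite[Theorem 4.11]{RT}, since positive and weakly positive tropicalizations agree there by \cite[Theorem 3.8]{RT}. Next we remove the assumption that the sets are closed.

\begin{corollary}\label{cor:all}
Every semialgebraic set $X\subseteq G$ has a finite rational polyhedral complex $\Sigma_X$ with support $\Trop^+(X)$ such that \eqref{eq:main} holds whenever $\Sigma_{X_1},\dots,\Sigma_{X_m}$ meet transversally at $w$. Moreover,
\[
\Trop^+\Big(\bigcap_ig_iX_i\Big)=\bigcap_i\big(\nu(g_i)+\Trop^+(X_i)\big)
\]
for all $g_i\in G$ such that $(\nu(g_1),\dots,\nu(g_m))$ avoids a certain finite union of affine hyperplanes.
\end{corollary}

\begin{proof}
By Section~\ref{sec:fund}, $X$ is a finite union of projections of closed semialgebraic subsets $Z$ of larger orthants $G\times G'$. Give each $\Trop^+(Z)$ the structure from Theorem~\ref{thm:subcomplex}. Choose $\Sigma_X$ so that the projection of each of these cells is a union of cells.

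Suppose that cells $\sigma_i\in\Sigma_{X_i}$ meet transversally at $w$. Take any $x^i\in X_i$ of valuation $w$, and lift it to $(x^i,y^i)\in Z_i\subseteq G\times G_i'$. Let $\tau_i$ be the cell containing $\nu(x^i,y^i)$ in its relative interior. The projection of $\Lambda_{\tau_i}$ contains $\Lambda_{\sigma_i}$. So the preimages of the $Z_i$ in $G\times\prod_iG_i'$ are parallel to transverse subspaces at $(w,\nu(y^1),\dots,\nu(y^m))$. By Theorem~\ref{thm:main}, they have a common point of this valuation. If the $x^i$ are all equivalent, its first component can be chosen equivalent to them. This proves \eqref{eq:main}.

Finally, we may take $\Sigma_{gX}=\nu(g)+\Sigma_X$. Translates of cells with non-transverse directions can meet only if the translation vectors satisfy a nontrivial affine relation.
\end{proof}

\subsection{Local topology}

Let $X,Y\subseteq G$ be closed and semialgebraic. Choose their filtrations to satisfy Whitney's conditions, which is always possible. Suppose that cells $\sigma,\tau$ of the resulting conormal complexes meet transversally at $w$. We translate $w$ to $0$ and choose monomial coordinates $(x,y,z)$ with $\Lambda_\sigma=\{\nu(x)=0\}$ and $\Lambda_\tau=\{\nu(y)=0\}$. Let $B=B_x\times B_y\times B_z$ be a product of intervals $[t^{a_i},t^{-b_i}]$, where the $a_i,b_i>0$ are sufficiently small and linearly independent over $\Q$.

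\begin{theorem}\label{thm:product}
There is a semialgebraic homeomorphism
\[
X\cap Y\cap B\ \cong\ \big(X\cap(B_x\times\mathbf 1\times\mathbf 1)\big)\times\big(Y\cap(\mathbf 1\times B_y\times\mathbf 1)\big)\times B_z.
\]
\end{theorem}

\begin{proof}
Since $B$ is small, every cell $\sigma'$ of the conormal complex of $X$ that meets $\nu(B)$ contains $\sigma$. Consider a point of $X\cap B$ with valuation in $\relint(\sigma')$ whose $x$-component lies on a face of $B_x$. The coordinate covectors defining that face are independent modulo $\Lambda_{\sigma'}^\perp$, for otherwise the $a_i,b_i$ would satisfy a rational relation. By Proposition~\ref{prop:conormal}, the stratum of $X$ through the point is transverse to the face. So $X'=X\cap\{x\in B_x\}$ is Whitney stratified near $B$, and at points of $B$ the logarithmic conormal spaces of its strata have residues in $\Lambda_\sigma^\perp$. The same holds for $Y'=Y\cap\{y\in B_y\}$ and $\Lambda_\tau^\perp$.

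Put $c_\lambda(v)=(1-\lambda)\mathbf 1+\lambda v$. For $(\lambda,z)\in[0,1]\times B_z$, define
\[
\Phi_{\lambda,z}(x,y)=\big((x,c_\lambda(y),c_\lambda(z)),\ (c_\lambda(x),y,c_\lambda(z))\big).
\]
The logarithmic derivatives of $c_\lambda$ lie in $[0,1]$. Let $(\xi,\xi')$ be a conormal vector of norm one to a stratum of $X'\times Y'$, at a point in the image. Then $\res(\xi)$ has only $x$-components and $\res(\xi')$ has only $y$-components. So the pullback of $(\xi,\xi')$ has the nonzero residue $(\res(\xi_x),\res(\xi'_y))$. Hence each $\Phi_{\lambda,z}$ is transverse to all strata.

It follows that $W=\{(\lambda,z,x,y)\mid\Phi_{\lambda,z}(x,y)\in X'\times Y'\}$ is Whitney stratified. Its projection to $(\lambda,z)$ is proper and is a submersion on each stratum, and this persists over a slightly larger open box. By the semialgebraic version of Thom's first isotopy lemma \cite{CS}, such a projection is semialgebraically trivial. The part of $W$ with $\lambda=1$ is $X\cap Y\cap B$, and each fibre with $\lambda=0$ is the product of the two slices.
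\end{proof}

\section{Counting positive solutions}\label{sec:count}

\subsection{Real multiplicities}

Let $X\subseteq G$ be closed and semialgebraic. We call $w\in\Trop^+(X)$ \emph{regular with direction $\Lambda$} if $\Lambda$ is a rational subspace and $w$ has a neighbourhood $U$ with the following properties. First, $\Trop^+(X)\cap U\subseteq w+\Lambda$. Second, near each of its points with valuation in $U$, the set $X$ is a Nash manifold whose logarithmic tangent space has residue $\Lambda$.

Simple points of $\Trop^+(X)$ are regular by Proposition~\ref{prop:smooth}. By Proposition~\ref{prop:conormal}, a point of a stratum $S_k$ can have valuation in $\relint(\sigma)$ only if $k\ge\dim\sigma$. So the cells of $\Trop^+(X)$ in the conormal complex have dimension at most $\dim X$, and the relative interiors of those of dimension $\dim X$ consist of regular points.

Translate a regular point $w$ to $0$, and choose monomial coordinates $(z,y)$ with $\Lambda=\{\nu(y)=0\}$. For small $a>0$, all points of $X\cap[t^a,t^{-a}]^n$ have $\nu(y)=0$. The projection of this closed bounded set to the $z$-box is a local homeomorphism, and hence a trivial finite covering. Its \emph{sheets} are graphs of maps $y(z)$ with infinitesimal logarithmic derivatives. Their number is the \emph{real multiplicity} $m_X(w)$, and it is locally constant in $w$. It does not depend on the coordinates, by the following theorem applied to $X$ and a coset of a subtorus.

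\begin{theorem}\label{thm:count}
Let $w$ be a regular point for $X_1,\dots,X_m$, with directions satisfying $\Lambda_1^\perp\oplus\dots\oplus\Lambda_m^\perp=\R^n$. Then $X_1\cap\dots\cap X_m$ has exactly
\[
m_{X_1}(w)\cdots m_{X_m}(w)
\]
points of valuation $w$. At each of them, the $X_i$ are smooth and meet transversally.
\end{theorem}

\begin{proof}
Assume $w=0$ and choose one sheet of each $X_i$. The sheets are closed and parallel to the $\Lambda_i$ at $0$. By Theorem~\ref{thm:main}, they have a common point $x$ of valuation $0$.

Let $x'$ be another such point. For $\alpha\in\Lambda_i^\perp\cap\Z^n$, the mean value theorem on the $i$th sheet gives $|x^\alpha-x'^\alpha|\le\eta|x-x'|$ with $\eta$ infinitesimal. Among these monomials there is a system of coordinates on $G$. On any box of units, the inverse coordinate change is Lipschitz with a unit as constant. So $|x-x'|\le\eta'|x-x'|$ with $\eta'$ infinitesimal, and $x=x'$.

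The tangent spaces are transverse because their residues are.
\end{proof}

No lattice index appears in this formula, in contrast with its complex counterpart. In the next statement, sets over $\R$ are tropicalized after extension to the Hardy field.

\begin{corollary}\label{cor:exact}
Let $X,Y\subseteq\R^r_{>0}$ be closed semialgebraic sets with $\dim X+\dim Y=r$. For $h\in\R^r$ outside finitely many hyperplanes and all sufficiently small real $t>0$,
\[
\#(t^{-h}X\cap Y)=\sum_{w\in(\Trop^+(X)-h)\cap\Trop^+(Y)}m_X(w+h)\,m_Y(w).
\]
In particular, let $N\in\R^{n\times r}$ and $A\in\Z^{n\times r}$ have rank $n$. For generic $h$ and small $t>0$, the number of positive roots of $N\diag(t^h)x^A=0$ equals \eqref{eq:RT}, and all these roots are nondegenerate.
\end{corollary}

\begin{proof}
For generic $h$, the two subcomplexes meet only transversally, and hence only in cells of dimensions $\dim X$ and $\dim Y$. Theorem~\ref{thm:count} gives the formula over the Hardy field. A first-order statement over that field holds for all small real $t$; compare \cite[Theorem 2.1]{RT}.

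For the second claim, take $X=\ker N\cap\R^r_{>0}$ and $Y=\{x^A\mid x\in\R^n_{>0}\}$. The roots correspond bijectively to the points of $t^{-h}X\cap Y$, and $m_Y=1$. At a regular point of $X$, we can choose the coordinates $z$ among the original ones. They are then linear coordinates on the tangent space $\ker N$, so $m_X=1$.
\end{proof}

\subsection{Non-transverse intersections}

Proper tropical intersections need not lift to positive points, even when all initial degenerations are smooth. For example, the positive tropicalizations of $\{x+y=1\}$ and $\{xy=1\}$ meet exactly at the origin, but the two curves have no common real point. A signed count does lift. The result below is a real counterpart of \cite{OR}. For sparse systems, the global signed count was computed by Bihan \cite{Bih}.

Let $X,Y\subseteq G$ be closed oriented Nash manifolds with $\dim X+\dim Y=n$. At a regular point $w$ of $X$, orient its direction $\Lambda$. Let $\mu_X(w)$ be the number of sheets, each counted with sign $+1$ or $-1$ according to whether its orientation reduces to that of $\Lambda$.

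Let $K$ be a bounded connected component of $\Trop^+(X)\cap\Trop^+(Y)$. Let $U\supseteq K$ be a finite union of bounded open boxes whose closure meets no other component. For small generic $v\in\R^n$, put
\[
\iota(K)=\sum_{w\in U\cap\Trop^+(X)\cap(v+\Trop^+(Y))}\mu_X(w)\,\mu_Y(w-v),
\]
where at each $w$ the two directions are oriented so that their direct sum has the standard orientation.

\begin{theorem}\label{thm:degree}
The integer $\iota(K)$ does not depend on $v$. If it is nonzero, then $X\cap Y$ has a point with valuation in $K$. If $X$ and $Y$ meet transversally at all such points, there are at least $|\iota(K)|$ of them.
\end{theorem}

\begin{proof}
Replace each box $\prod_i(a_i,b_i)$ of $U$ by $\prod_i(t^{b_i},t^{a_i})$, and let $\widehat U\subseteq G$ be the union. Boundary points of $\widehat U$ have valuation in $\partial U$. By compactness there is $c>0$ such that $\Trop^+(X)\cap(v+\Trop^+(Y))$ misses $\partial U$ for all $v\in[-c,c]^n$. Hence the map
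\[
(X\cap\widehat U)\times Y\to G,\qquad(x,y)\mapsto x/y,
\]
is proper over the box $(t^c,t^{-c})^n$. The signed number of preimages is therefore the same for all regular values in this box. This is classical over $\R$ and holds over $\RR$ by transfer.

Over $t^v$, the proof of Theorem~\ref{thm:count} gives one preimage for each pair of sheets. Its sign can be read from the residues of the tangent spaces, and the total is $(-1)^{\dim Y}\iota(K)$. The preimages of $\mathbf 1$ are the points of $X\cap Y$ with valuation in $K$. If there are none, or if all are transverse, then $\mathbf 1$ is a regular value. All three claims follow.
\end{proof}

\end{document}
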